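\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\fk}{\mathsf{k}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\amG}{\mathscr{G}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hx}{\hat{x}}
\newcommand{\De}{\Delta}
\newcommand{\vep}{\varepsilon}
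\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Curtis-Tits groups of type $\tA_{n-1}$ as groups of periodic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blok and Hoffman identified the orientable and the non-orientable Curtis-Tits groups with diagram $\tA_{n-1}$ ($n\ge4$) as central extensions of linear and unitary groups over skew Laurent polynomials.

We give one short proof for both cases. It lifts groups of triangular periodic matrices to the universal completion, and then uses only that an affine building is simply connected. The proof works for every field and every field automorphism, and it determines the kernel and the image of the natural map exactly.
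\end{abstract}
\maketitle

\section{Introduction}

The Curtis-Tits theorem recovers a Chevalley group from the amalgam of its fundamental subgroups of rank one and two. Abramenko and M\"uhlherr~\cite{AM} extended it to $2$-spherical groups of Kac-Moody type. If the diagram contains a circuit, the same local groups can be glued together in several ways, and Blok and Hoffman classified these in~\cite{BH1}. For the diagram $\tA_{n-1}$ with $n\ge4$, over a field $\fk$ with at least four elements, they find one amalgam $\amG^\delta$ for each $\delta\in\Aut(\fk)\times\langle\tau\rangle$, where $\tau$ is the transpose-inverse map. The amalgam is called \emph{orientable} if $\delta\in\Aut(\fk)$ and \emph{non-orientable} otherwise.

In~\cite{BH2} they identify the universal completion $\tG^\delta$ of $\amG^\delta$. For orientable amalgams they apply the theorem of~\cite{AM} to a twin-building. For non-orientable amalgams they prove that a certain geometry of opposite chambers is flag-transitive and simply connected. This takes the filtration theorem of Devillers and M\"uhlherr~\cite{DM}, a study of twisted involutions, and a case-by-case analysis of residues of rank three, which ends in point counts that require $|\fk|\ge7$. The sequel~\cite{BH3} treats all triangle-free simply-laced diagrams and describes the kernel and the image in terms of the torus. It follows the same route and keeps the same bound.

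\subsection{Main results}
Let $\fk$ be any field and let $n\ge4$. For $\alpha\in\Aut(\fk)$, write $\fk_\alpha$ for the fixed field and $\R_\alpha=\fk\{t,t^{-1}\}$ for the skew Laurent polynomial ring in which $ta=a^\alpha t$. Special linear groups over this ring are defined by the Dieudonn\'e determinant.

\begin{mainthm}\label{thm:orientable}
For every $\alpha\in\Aut(\fk)$ there is a central extension
\[
1\to\fk_\alpha^*\to\tG^\alpha\to\SL_n(\R_\alpha)\to1 .
\]
\end{mainthm}

For the non-orientable case, let $\sigma$ be the anti-automorphism of $\R_{\alpha^2}$ that acts as $\alpha^{-1}$ on $\fk$ and swaps $t$ with $t^{-1}$. On the free left module of rank $2n$ define a form $\beta$ by the rule $\beta(\lambda x,\mu y)=\lambda\beta(x,y)\mu^\sigma$ and the Gram matrix
\[
\begin{pmatrix}0&I_n\\ tI_n&0\end{pmatrix}.
\]
Let $\SU_{2n}(\R_{\alpha^2})$ be the group of isometries of $\beta$ in $\SL_{2n}(\R_{\alpha^2})$. Finally, let $\Nm\colon\fk_{\alpha^2}^*\to\fk_\alpha^*$ be the norm $c\mapsto cc^\alpha$.

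\begin{mainthm}\label{thm:non-orientable}
Let $\alpha\in\Aut(\fk)$ and $\delta=\alpha\tau$. Then $\SU_{2n}(\R_{\alpha^2})$ contains a copy of $\amG^\delta$, and there is an exact sequence
\[
1\to\ker\Nm\to\tG^\delta\to\SU_{2n}(\R_{\alpha^2})\to\coker\Nm\to1
\]
in which $\ker\Nm$ is central in $\tG^\delta$. In particular, if $\Nm$ is surjective, then $\tG^\delta$ is a central extension of $\SU_{2n}(\R_{\alpha^2})$ by $\ker\Nm$.
\end{mainthm}

These statements contain Theorems 1 and 2 of~\cite{BH2}. There the kernels are given as subgroups of $\fk_\alpha^*$ and $\ker\Nm$, and the second theorem assumes that $|\fk|\ge7$, that $\alpha$ has finite order and that the norm is surjective. When $\fk_{\alpha^2}=\fk_\alpha$, the map $\Nm$ is squaring. The proof in~\cite{BH2} also uses the norm in the form $c\mapsto cc^\alpha$, and the sequence above shows that this is the necessary reading.

In Section~\ref{sec:groups} we realize every $\amG^\delta$ in a group $K$ of periodic $\ZZ\times\ZZ$ matrices. We also enlarge $\tG^\delta$ by a torus to obtain a group $\hG$ mapping to $K$. In Section~\ref{sec:roots} one commutator identity shows that groups of unitriangular matrices lift isomorphically to $\hG$. In Section~\ref{sec:building} we observe that the stabilizers in $K$ of residues of rank at most two in an affine building are unitriangular, up to the torus and at most one $\SL_2(\fk)$. So they lift too. The lifts define a covering of the building, which must be trivial, and therefore $\hG\cong K$. Both theorems then follow from a calculation with diagonal matrices in Section~\ref{sec:proofs}.

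\subsection{Relation to earlier methods}
Apart from the Dieudonn\'e determinant, we rely on three textbook facts, stated below as (W), (B1) and (B2). We use no twin-buildings, no residues of rank three, no counting and no form of the Curtis-Tits theorem.

Several ideas are borrowed. The unitary group is that of~\cite{BH2}. Presenting a matrix group over polynomials by its stabilizers in an affine building goes back to Soul\'e~\cite{So}, and the covering argument is of the kind introduced by Tits~\cite{Ti}. Allcock~\cite{Al} derives the Steinberg relations of split affine Kac-Moody groups from those of rank two. His work, like~\cite{AM}, covers $\delta=\id$ over all fields, and it is the closest precedent for Section~\ref{sec:roots}. Using a spare index to compute commutators, and lifting unipotent groups, are standard techniques for Steinberg groups (see~\cite{St}). The induction in Lemma~\ref{lem:pairs} is that of Deodhar~\cite{De}. Periodic matrices and the semi-infinite wedge come from the theory of loop groups~\cite{KP,PS}. What we add is the observation that these tools apply to the non-orientable amalgams, where they make the geometry of opposite chambers unnecessary.

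\section{Curtis-Tits groups and periodic matrices}\label{sec:groups}

Fix $\alpha\in\Aut(\fk)$ and $\delta\in\{\alpha,\alpha\tau\}$. We let $\alpha$ act on matrices entrywise, so that $\delta$ acts on invertible matrices of every size. In particular, for $a\in\fk^*$ we have $a^\delta=a^\alpha$ or $a^\delta=a^{-\alpha}$, respectively. Put
\[
(m,\gamma)=\begin{cases}(n,\alpha)&\text{if }\delta=\alpha,\\(2n,\alpha^2)&\text{if }\delta=\alpha\tau,\end{cases}
\qquad \R=\R_\gamma .
\]

\begin{definition}
The amalgam $\amG^\delta$ consists of the groups $G_i=\SL_2(\fk)$ for $1\le i\le n$, the groups $G_{i,i+1}=\SL_3(\fk)$ with indices modulo $n$, and the groups $G_{i,j}=G_i\times G_j$ for all other pairs. The groups $G_i$ and $G_{i+1}$ are embedded in $G_{i,i+1}$ by $A\mapsto\diag(A,1)$ and $A\mapsto\diag(1,A)$, except that $G_1$ is embedded in $G_{n,1}$ by $A\mapsto\diag(1,A^\delta)$. The \emph{universal completion} $\tG=\tG^\delta$ is the free product of all these groups modulo the identifications given by the embeddings.
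\end{definition}

\subsection*{Conventions}
Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The \emph{class} of an integer $i$ is $[i]=i+n\ZZ$. A set of integers is \emph{separated} if its elements lie in distinct classes.

\subsection{The linear and unitary groups}
A $\ZZ\times\ZZ$ matrix $g$ over $\fk$ is \emph{banded} if $g_{ij}=0$ whenever $|i-j|$ is large enough. Let $P$ be the group of banded matrices $g$ that have a banded inverse and satisfy
\begin{equation}\label{eq:periodic}
g_{i+n,j+n}=(g^\delta)_{ij}\qquad(i,j\in\ZZ).
\end{equation}
It acts on the space $M$ of finitely supported row vectors, with basis $(e_i)_{i\in\ZZ}$. The rule $t(ae_i)=a^\gamma e_{i+m}$ makes $M$ a free left $\R$-module on $e_1,\dots,e_m$.

\begin{lemma}\label{lem:P}
If $\delta=\alpha$, then $P=\GL_n(\R)$. If $\delta=\alpha\tau$, then $P$ is the isometry group of $\beta$ in $\GL_{2n}(\R)$, and it preserves the form $\beta_0(x,y)=\sum_i x_i\,y_{i+n}^{\alpha^{-1}}$.
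\end{lemma}

\begin{proof}
The $\R$-linear maps of $M$ are the banded matrices with $g_{i+m,j+m}=g_{ij}^\gamma$. This proves the first claim, and shows that $P\le\GL_m(\R)$ in both cases. Let $\delta=\alpha\tau$. The constant term of $\beta(x,y)$ is $\beta_0(x,y)$, and the coefficient of $t^r$ is $\beta_0(x,t^ry)$. So $g\in\GL_{2n}(\R)$ preserves $\beta$ if and only if it preserves $\beta_0$. This means that $\sum_l g_{il}\,g_{j+n,l+n}^{\alpha^{-1}}$ is the $(i,j)$-entry of the identity matrix for all $i,j$, which is~\eqref{eq:periodic}.
\end{proof}

Let $\Q$ be the division ring of fractions of $\R$. Let $v_+$ and $v_-$ be its discrete valuations that are trivial on $\fk^*$ and have $v_\pm(t)=\pm1$. The Dieudonn\'e determinant $\Det\colon\GL_m(\Q)\to\Q^*/[\Q^*,\Q^*]$ is a homomorphism that is trivial on transvections and multiplies the entries of a diagonal matrix. We note that
\begin{equation}\label{eq:comm}
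\fk^*\cap[\Q^*,\Q^*]=\{c^\gamma c^{-1}\mid c\in\fk^*\}.
\end{equation}
Indeed, the right side is the commutator subgroup of $\fk^*\rtimes\langle t\rangle$, and taking the lowest term of a Laurent series in $t$ is a retraction of $\Q^*$ onto $\fk^*\rtimes\langle t\rangle$. Put
\[
K=\{g\in P\mid v_+(\Det g)=v_-(\Det g)=0\}.
\]
Let $T$ and $N$ be the groups of diagonal and of monomial matrices in $K$. An element $h\in T$ is determined by its entries $h_1,\dots,h_n\in\fk^*$, which are arbitrary.

Let $W_r$ be the group of permutations $w$ of $\ZZ$ that commute with translation by $r$ and satisfy $\sum_{i=1}^r(i^w-i)=0$, and put $W=W_n$. A monomial matrix in $P$ induces a permutation $w$ commuting with translation by $n$, and $v_\pm\circ\Det$ takes the value $\pm\frac1n\sum_{i=1}^n(i^w-i)$ on it. Hence $N/T=W$. We use the following fact~\cite[\S8.3]{BB}.
\begin{itemize}
\item[(W)] The group $W$ is the Coxeter group of type $\tA_{n-1}$ on the generators $s_i$ that swap $i+rn$ and $i+1+rn$ for all $r$. The element $s_iw$ is shorter than $w$ if and only if $i^w>(i+1)^w$.
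\end{itemize}

\subsection{A realization of \texorpdfstring{$\amG^\delta$}{the amalgam} inside \texorpdfstring{$K$}{K}}
Let $S$ be separated and let $A$ be a matrix of determinant $1$ with rows and columns indexed by $S$. Define $\phi_S(A)\in P$ to have the block $A^{\delta^r}$ on $S+rn$ for every $r\in\ZZ$, and to agree with the identity elsewhere. Let $L_S$ be the image of the injective homomorphism $\phi_S$. It is generated by products of transvections over $\R$, so it lies in $\SL_m(\R)\cap K$. We have $L_{S+n}=L_S$, and $L_S^\nu=L_{S^w}$ if $\nu\in N$ induces $w$.

Put $L_i=L_{\{i,i+1\}}$ and $L_{i,j}=\langle L_i,L_j\rangle$. These depend only on the classes of $i$ and $j$. We have $L_{i,i+1}=L_{\{i,i+1,i+2\}}$, and $L_{i,j}=L_i\times L_j$ for non-adjacent nodes. Moreover,
\[
\phi_{\{1,2\}}(A)=\phi_{\{n+1,n+2\}}(A^\delta).
\]
So these groups form a copy of $\amG^\delta$. We obtain a homomorphism $\pi\colon\tG\to K$, with image in $\SL_m(\R)$, that is injective on each $G_{i,j}$.

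\subsection{The torus}
Write $d_i(a)=\diag(a,a^{-1})\in G_i$. These elements commute, and they generate a subgroup $\tD$ of $\tG$. For $h\in T$ put $\mu(h)=h_1\cdots h_n$.

\begin{lemma}\label{lem:torus}
We have $\tD\cap\ker\pi\cong\{a\in\fk^*\mid a^\delta=a\}$ and
\[
\pi(\tD)=\{h\in T\mid \mu(h)=c^\delta c^{-1}\text{ for some }c\in\fk^*\}.
\]
\end{lemma}

\begin{proof}
The image of $d=d_1(a_1)\cdots d_n(a_n)$ has entries $h_1=a_1a_n^{-\delta^{-1}}$ and $h_i=a_ia_{i-1}^{-1}$ for $2\le i\le n$. Both claims follow once we know that $d$ determines the $a_i$.

Consider the vector space with basis $e_J=\bigwedge_{j\in J}e_j$, where $J\subset\ZZ$ is bounded below and contains all large integers. For a finite interval $S$, the matrices of determinant $1$ indexed by $S$ act on this space through the exterior algebra on $\langle e_j\mid j\in S\rangle$. They fix $e_J$ if $S\subseteq J$ or $S\cap J=\emptyset$, and the actions for disjoint intervals commute. So for an interval $S$ of size $2$ or $3$ we can let $\phi_S(A)$ act as the product of its blocks, almost all of which fix any given vector. This is a representation of the amalgam, hence of $\tG$. For $1\le i\le n$ and $J=\{j\mid j>i\}$, the element $d$ multiplies $e_J$ by $a_i^{-1}$.
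\end{proof}

The group $T$ normalizes all $L_i$ and $L_{i,j}$, so it acts on $\tG$, fixing $\tD$ pointwise. An element $d\in\tD$ acts on $\tG$ by conjugation just as $\pi(d)$ does, since for $d=d_i(a)$ this can be checked on $G_j$ inside $G_{i,j}$. Thus $\tD\cap\ker\pi$ is central in $\tG$, and the elements $d\,\pi(d)^{-1}$ form a central subgroup of $\tG\rtimes T$. Put
\[
\hG=(\tG\rtimes T)/\{d\,\pi(d)^{-1}\mid d\in\tD\}.
\]
Then $\pi$ and the inclusion of $T$ induce a map $p\colon\hG\to K$, and by construction we have an exact sequence
\begin{equation}\label{eq:sequence}
1\to\tD\cap\ker\pi\to\tG\to\hG\to T/\pi(\tD)\to1 .
\end{equation}
Sections~\ref{sec:roots} and~\ref{sec:building} prove the following.

\begin{theorem}\label{thm:iso}
The map $p\colon\hG\to K$ is an isomorphism.
\end{theorem}

\section{Root groups in \texorpdfstring{$\hG$}{the completion}}\label{sec:roots}

Let $\hL_i$ and $\hL_{i,j}$ be the images of $G_i$ and $G_{i,j}$ in $\hG$. The diagonal elements of $G_{i,j}$ lie in $\tD$ and so have been identified with elements of $T$. Hence $p$ is injective on $\hL_{i,j}T$.

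Consider the subgroup of $\hG$ generated by $T$ and the monomial elements of the groups $\hL_i$. Modulo $T$, its generators satisfy the Coxeter relations of $W$, because each relation can be checked in some $\hL_{i,j}T$. By (W), this subgroup maps isomorphically onto $N$, and we identify it with $N$. In particular, $W$ acts on the set of subgroups of $\hG$ normalized by $T$.

\subsection{Short root groups}

\begin{lemma}\label{lem:pairs}
If $w\in W$ and $\{i,i+1\}^w=\{j,j+1\}$, then $\hL_i^w=\hL_j$.
\end{lemma}

\begin{proof}
Replacing $w$ by $s_iw$ if necessary, assume that $i^w=j$. We use induction on the length of $w$. If $w\ne1$, then $l^w>(l+1)^w$ for some $l$, and $l\notin[i]$. Write $w=vw'$, where $v\in\langle s_i,s_l\rangle$ and $w'$ is the shortest element of $\langle s_i,s_l\rangle w$. By (W), the element $w'$ is shorter than $w$ and is increasing on each orbit of $\langle s_i,s_l\rangle$. These orbits are intervals. The integers $i^v$ and $(i+1)^v$ lie in one of them, and $w'$ sends them to $j$ and $j+1$. So they are consecutive integers $i'$ and $i'+1$. Now $\hL_i^v=\hL_{i'}$ holds inside $\hL_{i,l}T$, and $\hL_{i'}^{w'}=\hL_j$ by induction.
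\end{proof}

Any separated sequence can be moved to consecutive integers by an element of $W$. To see this, extend it to a separated sequence $i_1,\dots,i_n$ and set $i_r^w=r+c$, where the integer $c$ is chosen so that $\sum_r(r+c-i_r)=0$.

For a separated pair $S$ we may therefore define $\hL_S=\hL_i^w$, where $\{i,i+1\}^w=S$. By Lemma~\ref{lem:pairs} this is independent of the choices. The map $p$ sends $\hL_ST$ isomorphically onto $L_ST$, and we have $\hL_{S+n}=\hL_S$ and $\hL_S^w=\hL_{S^w}$.

Let $\omega$ be the permutation of ordered pairs given by
\[
(i,j)^\omega=\begin{cases}(i+n,j+n)&\text{if }\delta=\alpha,\\(j+n,i+n)&\text{if }\delta=\alpha\tau,\end{cases}
\]
and put $\eta=1$ or $\eta=-1$ in these two cases. For $i\not\equiv j\pmod m$ and $a\in\fk$, let $x_{ij}(a)$ be the identity matrix with the further entries $\eta^ra^{\alpha^r}$ in the positions $(i,j)^{\omega^r}$, $r\in\ZZ$. Since $(x_{ij}(a)-1)^2=0$, this matrix satisfies~\eqref{eq:periodic}. It is a product of at most two transvections over $\R$. So $X_{ij}=\{x_{ij}(a)\mid a\in\fk\}$ is a subgroup of $K$, and it depends only on the $\omega$-orbit of $(i,j)$.

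Call the pair $(i,j)$ \emph{short} if $[i]\ne[j]$ and \emph{long} otherwise. Long pairs occur only for $\delta=\alpha\tau$, when $j-i$ is an odd multiple of $n$. For a short pair, $x_{ij}(a)$ lies in $L_{\{i,j\}}$, and we let $\hx_{ij}(a)$ and $\hX_{ij}$ be the lifts to $\hL_{\{i,j\}}$. Moving the indices to consecutive integers, and computing inside one group of the amalgam, we find that
\begin{equation}\label{eq:steinberg}
\begin{aligned}
&[\hx_{ij}(a),\hx_{jl}(b)]=\hx_{il}(ab),\quad[\hX_{ij},\hX_{il}]=[\hX_{ij},\hX_{lj}]=1
&&\text{for separated }i,j,l,\\
&[\hL_{\{i,j\}},\hL_{\{l,q\}}]=1&&\text{for separated }i,j,l,q.
\end{aligned}
\end{equation}

\subsection{Row groups and long root groups}
For $i\in\ZZ$ and a class $C\ne[i]$, put
\[
H_{i,C}=\langle\hX_{ij}\mid j\in C\rangle,\qquad H_i=\langle H_{i,C}\mid C\ne[i]\rangle .
\]
By~\eqref{eq:steinberg}, the groups $H_{i,C}$ for distinct classes $C$ commute. The next lemma contains the one commutator calculation of the proof.

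\begin{lemma}\label{lem:row}\leavevmode
\begin{enumerate}
\item If a separated pair $S$ does not meet $[i]$, then $\hL_S$ normalizes $H_i$.
\item The only element of $H_i$ that fixes $e_i$ is the identity.
\item For each long pair $(i,j)$, a subgroup $\hX_{ij}$ of $H_i$ maps onto $X_{ij}$. It normalizes $H_l$ for every $l\notin[i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $S$ does not meet $[j]$, then $\hL_S$ centralizes $\hX_{ij}$. Otherwise translate $S$ by a multiple of $n$ so that $S=\{j,l\}$. Then $\hL_S$ normalizes $\hX_{ij}\hX_{il}$ by~\eqref{eq:steinberg}.

(b) and (c). For $j\notin[i]$ and $d=rn$, we study the commutators
\[
z_{j,d}(a,b)=[\hx_{ij}(a),\hx_{i,j+d}(b)].
\]
Choose $l\notin[i]\cup[j]$ and put $y=\hx_{l,j+d}(b)$. Then
\[
\hx_{il}(1)^y=\hx_{il}(1)\,\hx_{i,j+d}(b).
\]
If $m$ divides $d$, then $y\in\hX_{l-d,j}$. So $\hx_{ij}(a)$ commutes with both $y$ and $\hx_{il}(1)$, and $z_{j,d}(a,b)=1$.

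Otherwise $\delta=\alpha\tau$ and $r$ is odd. Then $y=\hx_{j,l-d}(b')$ with $b'=-b^{\alpha^{-r}}$, so that
\[
\hx_{ij}(a)^y=\hx_{ij}(a)\,\hx_{i,l-d}(ab').
\]
Conjugate the relation $[\hx_{ij}(a),\hx_{il}(1)]=1$ by $y$. Since $H_{i,[j]}$ and $H_{i,[l]}$ commute, the result is
\begin{equation}\label{eq:key}
z_{j,d}(a,b)\;z_{l-d,d}(ab',1)=1 .
\end{equation}
Thus $z_{j,d}(a,b)$ lies in both $H_{i,[j]}$ and $H_{i,[l]}$. It therefore commutes with every $H_{i,C}$ and is central in $H_i$. Consequently $a\mapsto z_{j,d}(a,1)$ is a homomorphism from $(\fk,+)$. By~\eqref{eq:key}, its image $Z_d$ does not depend on $j$ and contains all $z_{j,d}(a,b)$. Multiplying matrices gives
\[
p(z_{j,d}(a,1))=x_{i,i-d}(-a).
\]
So $Z_d$ maps isomorphically onto $X_{i,i-d}=X_{i,i+d}$. It lies in $H_{i,C}$ for every class $C\ne[i]$. Given $l\notin[i]$, we may take $C\neq[l]$, and then (a) shows that $Z_d$ normalizes $H_l$. This proves (c).

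The group $H_i$ is abelian modulo the central subgroups $Z_d$ with $d>0$. Hence each $h\in H_i$ is a finite product $\prod_{j\notin[i]}\hx_{ij}(a_j)\prod_{d>0}z_d$ with $z_d\in Z_d$; the second product is empty if $\delta=\alpha$. The coefficient of $e_j$ in $e_ih$ is $a_j$. If all $a_j$ vanish, then the coefficient of $e_{i-d}$ determines $z_d$. This proves (b).
\end{proof}

By (b), the map $p$ is injective on $H_i$, so the group $\hX_{ij}$ in (c) is unique. Now $H_{i+m}=H_i$, and $H_i^\nu=H_{i^w}$ if $\nu\in N$ induces $w$. So for long pairs, as for short ones, $\hX_{ij}$ depends only on the $\omega$-orbit of $(i,j)$, and $\hX_{ij}^\nu=\hX_{i^wj^w}$.

\subsection{Unitriangular groups}

\begin{definition}
A strict partial order $\prec$ on $\ZZ$ is \emph{admissible} if the set of pairs $i\prec j$ is $\omega$-invariant and $|i-j|$ is bounded on it.
\end{definition}

For such an order, chains have bounded length and the pairs $i\prec j$ form finitely many $\omega$-orbits. Also, $i\prec j$ implies $i\not\equiv j\pmod m$, since translating the pair would otherwise produce an infinite chain. Put
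\[
U_\prec=\{g\in P\mid g-1\text{ is supported on the pairs }i\prec j\},\qquad
\hU_\prec=\langle\hX_{ij}\mid i\prec j\rangle .
\]

\begin{proposition}\label{prop:unipotent}
If $\prec$ is admissible, then $p$ maps $\hU_\prec$ isomorphically onto $U_\prec$.
\end{proposition}

\begin{proof}
Let the \emph{depth} of a pair $i\prec j$ be the largest number of steps in a chain from $i$ to $j$. Suppose that $g\in U_\prec$ and that $g-1$ is supported in depth at least $r$. In depth $r$, the entries of $g^{-1}$ are the negatives of those of $g$. So~\eqref{eq:periodic} shows that, in depth $r$, the matrix $g$ agrees with a product of elements $x_{ij}(a)$, one for each $\omega$-orbit of pairs of that depth. Dividing by this product raises $r$. As depths are bounded, $p(\hU_\prec)=U_\prec$.

We prove injectivity by induction on the number of classes met by the pairs of $\prec$. If there are no pairs, there is nothing to prove. Otherwise choose $i$ that is minimal but not maximal, and obtain an admissible order $\prec'$ by deleting all pairs that meet $[i]$. Each deleted pair has an $\omega$-translate containing $i$. This translate has the form $(i,j)$, because $i$ is minimal, so its root group lies in $H_i$. The group $\hU_{\prec'}$ fixes $e_i$, and it normalizes $H_i$ by Lemma~\ref{lem:row}(a) and (c). So each element of $\hU_\prec$ has the form $hu$ with $h\in H_i$ and $u\in\hU_{\prec'}$. If $p(hu)=1$, then $h$ fixes $e_i$. Hence $h=1$ by Lemma~\ref{lem:row}(b), and $u=1$ by induction.
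\end{proof}

\section{The action on the affine building}\label{sec:building}

\subsection{The building \texorpdfstring{$\De$}{}}
For $u\in W_m$, written as a function, and $r\in\ZZ$, put
\[
M_r^+(u)=\langle e_i\mid u(i)\ge r\rangle_\fk,\qquad M_r^-(u)=\langle e_i\mid u(i)\le r\rangle_\fk .
\]
For $\vep=\pm$, a \emph{$v_\vep$-lattice} is a lattice in $\Q\otimes_\R M$ over the valuation ring of $v_\vep$. The subspace $M_r^\vep(u)$ spans a $v_\vep$-lattice and is the intersection of this lattice with $M$. We use two facts from~\cite[\S9.2 and Chapter 4]{Ro}.
\begin{itemize}
\item[(B1)] The maximal chains of $v_\vep$-lattices are the chambers of a building $\De_\vep$ of type $\tA_{m-1}$, where we consider only chains invariant under $t$. The chains spanned by $(M^\vep_r(u))_{r\in\ZZ}$, for $u\in W_m$, form an apartment $\Sigma_\vep$. Every chamber has a numbering $(Y_r)_{r\in\ZZ}$ with $Y_{r+m}=tY_r$, which extends the numbering on $\Sigma_\vep$ and is respected by all $g$ with $v_\vep(\Det g)=0$. A panel is obtained by letting the $Y_r$ vary for one value of $r$ modulo $m$.
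\item[(B2)] Buildings are simply $2$-connected. That is, a morphism from a connected chamber system to a building is an isomorphism if it maps each residue of rank at most $2$ bijectively onto a residue of the same type.
\end{itemize}
Put
\[
(\De,\Sigma)=\begin{cases}(\De_+\times\De_-,\ \Sigma_+\times\Sigma_-)&\text{if }\delta=\alpha,\\(\De_+,\ \Sigma_+)&\text{if }\delta=\alpha\tau .\end{cases}
\]
Then $K$ acts on the building $\De$ preserving types, and $N$ preserves the apartment $\Sigma$. We write $K_F$ for the stabilizer of a residue $F$, and let $\hG$ act through $p$.

To a chamber of $\Sigma$ we attach two elements $u_+,u_-\in W_m$ and the two flags $(M_r^\pm(u_\pm))_r$. If $\delta=\alpha$, the chamber is itself such a pair. If $\delta=\alpha\tau$, the chamber is given by $u_+$, and we set $u_-(i)=u_+(i+n)-n$. Then $M^-_{r+n-1}(u_-)$ is the right orthogonal complement of $M_r^+(u_+)$ under $\beta_0$. In both cases, therefore, an element of $K$ that carries one chamber of $\Sigma$ to another carries both flags of the first to those of the second.

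\subsection{Stabilizers}
Let $F$ be a residue of rank at most $2$ that meets $\Sigma$. The \emph{subspaces of $F$} are the subspaces $M_r^\pm(u_\pm)$ that correspond to the lattices shared by all chambers of $F$, together with their right orthogonal complements if $\delta=\alpha\tau$. Thus $K_F$ is the stabilizer of all subspaces of $F$.

For $\vep=\pm$, write $i\le_\vep j$ if every subspace of $F$ of sign $\vep$ that contains $e_i$ also contains $e_j$. These are total preorders. Write $i\preceq j$ if both $i\le_+j$ and $i\le_-j$. Then
\[
K_F=\{g\in K\mid g\text{ and }g^{-1}\text{ are supported on the pairs }i\preceq j\}.
\]
The relation $i\le_+j$ bounds $j-i$ from below, and $i\le_-j$ bounds it from above. So $|i-j|$ is bounded for $i\preceq j$. Moreover, $\preceq$ is $\omega$-invariant. For $\delta=\alpha$ this is clear, and for $\delta=\alpha\tau$ it holds because $i\le_-j$ is equivalent to $j+n\le_+i+n$. Define
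\[
\hK_F=\langle\,T,\ \hX_{ij}\mid i\preceq j,\ i\ne j\,\rangle .
\]
It follows at once that
\begin{equation}\label{eq:natural}
\hK_F^\nu=\hK_{F\nu}\quad(\nu\in N),\qquad \hK_{F'}\le\hK_F\quad\text{if }F'\subseteq F\text{ also meets }\Sigma .
\end{equation}

\begin{proposition}\label{prop:stabilizer}
The map $p$ sends $\hK_F$ isomorphically onto $K_F$, and $N\cap K_F\le\hK_F$.
\end{proposition}

\begin{proof}
Call the equivalence classes of $\preceq$ \emph{blocks}. They are finite and are permuted by translation by $n$, so each of them is separated.

We claim that there are at least $n-1$ blocks modulo this translation. If $\delta=\alpha$, then $F$ has rank at most $1$ in one of the factors $\De_\vep$, and already $\le_\vep$ has at least $n-1$ equivalence classes modulo $n$. If $\delta=\alpha\tau$, then $\le_+$ has at least $2n-2$ equivalence classes modulo $2n$, and the claim follows again. The sizes of the blocks modulo translation add up to $n$. So all blocks are singletons, except possibly the translates of one pair $S=\{i,j\}$.

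The strict part $\prec$ of $\preceq$ is admissible. Taking the block diagonal part is a homomorphism on $K_F$ with kernel $U_\prec$. It preserves~\eqref{eq:periodic}, so its image is $T$ or $L_ST$. If all blocks are singletons, then $\hK_F=\hU_\prec T$, and the result follows from Proposition~\ref{prop:unipotent}.

Otherwise, adding the $\omega$-orbit of $(i,j)$ to $\prec$ gives an admissible order $\prec'$. Since $U_\prec$ is normal in $U_{\prec'}$, Proposition~\ref{prop:unipotent} shows that $\hX_{ij}$ normalizes $\hU_\prec$. By symmetry so does $\hX_{ji}$. Hence $\hK_F=\hU_\prec\cdot\hL_ST$, and this maps bijectively onto $U_\prec\rtimes L_ST=K_F$. Finally, a monomial matrix in $K_F$ is block diagonal, and the monomial elements of $\hL_ST$ are precisely the lifts in $N$ of those of $L_ST$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $F$ be a residue of any rank that meets $\Sigma$.
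\begin{enumerate}
\item Every chamber of $F$ has the form $cg$, with $c\in F\cap\Sigma$ and $g\in K_F\cap p(\hG)$.
\item If $g\in K$ and $Fg$ meets $\Sigma$, then $g\in K_FN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First let $F$ be a panel, coming from $\De_\vep$. Its chambers are the lines in a two-dimensional quotient of lattices, which has a basis $e_i,e_j$. Here $i$ and $j$ are equivalent for $\le_\vep$. Since $\le_{-\vep}$ is total, we may assume that $i\preceq j$, so that $X_{ij}\le K_F$. The lines $\fk e_i$ and $\fk e_j$ belong to $\Sigma$, and $x_{ij}(a)$ takes $\fk e_i$ to $\fk(e_i+ae_j)$. This settles the case of a panel.

In general, if a chamber $c'$ of $F$ is adjacent to a chamber $cg$ of the stated form, then $c'g^{-1}$ lies in a panel of $F$ on $c$. So $c'$ has the stated form too. As $F$ is connected, (a) follows.

(b) By (a), after multiplying $g$ on the left by an element of $K_F$, we have $cg=c'$ for some $c\in F\cap\Sigma$ and $c'\in\Sigma$. Let $u_\pm$ and $u'_\pm$ belong to $c$ and $c'$, and define $w\in W_m$ by $u'_-(i^w)=u_-(i)$. Since $g$ carries the negative flag of $c$ to that of $c'$, its entry in position $(i,i^w)$ is non-zero for every $i$. Since $g$ does the same for the positive flags, it follows that
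\[
u'_+(i^w)\ge u_+(i)\qquad(i\in\ZZ).
\]
As functions of $i$, both sides lie in $W_m$, so they have the same sum over $1\le i\le m$. Hence equality holds throughout. If $\delta=\alpha\tau$, the definition of $w$ now gives
\[
u'_+(i^w+n)=u_+(i+n)=u'_+((i+n)^w),
\]
so $w$ commutes with translation by $n$. In both cases, then, $w\in W$, and an element $\nu\in N$ inducing $w$ has $c\nu=c'$. Thus $g\in K_c\,\nu\subseteq K_FN$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
Let $g\in K$ and $c\in\Sigma$. By Lemma~\ref{lem:orbits}(a) for $F=\De$, there is $g'\in p(\hG)$ with $cgg'\in\Sigma$. By Lemma~\ref{lem:orbits}(b) and Proposition~\ref{prop:stabilizer}, we get $gg'\in K_cN\subseteq p(\hG)$. So $p$ is surjective.

Let $A=\ker p$. For any residue $F$ of $\De$ of rank at most $2$, consider the elements $g\in\hG$ such that $Fg^{-1}$ meets $\Sigma$. They exist by Lemma~\ref{lem:orbits}(a). Let $E(F)$ be the set of these elements modulo the relation
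\[
g\sim\nu xg\qquad(\nu\in N,\ x\in\hK_{Fg^{-1}}),
\]
which is an equivalence relation by~\eqref{eq:natural}. Right multiplication by $h\in\hG$ maps $E(F)$ to $E(Fh)$, so $A$ acts on $E(F)$.

This action is transitive. Indeed, if $g$ and $g'$ represent elements of $E(F)$, then Lemma~\ref{lem:orbits}(b) and Proposition~\ref{prop:stabilizer} give $p(g'g^{-1})\in NK_{Fg^{-1}}=p(N\hK_{Fg^{-1}})$. The action is also free. If $ga=\nu xg$ with $a\in A$, then $p(\nu x)=1$. So $\nu$ lies in $N\cap K_{Fg^{-1}}\le\hK_{Fg^{-1}}$, and Proposition~\ref{prop:stabilizer} gives $\nu x=1$ and $a=1$.

For $F'\subseteq F$, there is a natural map $E(F')\to E(F)$ by~\eqref{eq:natural}. It commutes with the action of $A$, so it is a bijection. Let $\widehat\De$ be the disjoint union of the sets $E(c)$ over all chambers $c$. Call two of its elements adjacent, of a given type, if they lie over the same panel $F$ of that type and have the same image in $E(F)$. Then $\hG$ acts on the chamber system $\widehat\De$. Over a residue $F$ of rank at most $2$, the residues of $\widehat\De$ are the fibers of the map to $E(F)$, and each of them projects bijectively onto $F$. By (B2), every connected component of $\widehat\De$ projects bijectively onto $\De$.

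For $c\in\Sigma$, let $1_c\in E(c)$ be the class of the identity. Since $\Sigma$ is connected, all $1_c$ lie in one component $\widehat\De_0$. This component is preserved by $N$, because $1_c\nu=1_{c\nu}$. It is preserved by $\hK_F$ for each panel $F$ meeting $\Sigma$, because $1_cx$ is adjacent to $1_c$ for $c\in F\cap\Sigma$ and $x\in\hK_F$.

Now take the chamber with $u_\pm=\id$, and the panel $F$ on it in which the lattice spanned by $M^+_{i+1}$ varies. For this panel $i+1\preceq i$, so $\hX_{i+1,i}\le\hK_F$. The groups $\hX_{i+1,i}$ and $N$ generate $\hG$. Hence $\hG$, and in particular $A$, preserves $\widehat\De_0$. But $\widehat\De_0$ contains exactly one point of $E(c)$, on which $A$ acts freely. So $A=1$.\qed

\section{Proofs of Theorems~\ref{thm:orientable} and~\ref{thm:non-orientable}}\label{sec:proofs}

Put $B=\{c^\delta c^{-1}\mid c\in\fk^*\}$. By Theorem~\ref{thm:iso}, the sequence~\eqref{eq:sequence} and Lemma~\ref{lem:torus}, the kernel of $\pi$ is central and isomorphic to $\{a\in\fk^*\mid a^\delta=a\}$. Moreover, $\pi(\tG)$ is normal in $K=\pi(\tG)T$, and $\mu$ induces an isomorphism $K/\pi(\tG)\cong\fk^*/B$.

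By Lemma~\ref{lem:P}, the group $K^1=P\cap\SL_m(\R)$ is $\SL_n(\R_\alpha)$ or $\SU_{2n}(\R_{\alpha^2})$. It contains our copy of $\amG^\delta$, and $\pi(\tG)\le K^1\le K$. Therefore
\begin{equation}\label{eq:coker}
K^1/\pi(\tG)\cong\mu(T\cap K^1)/B .
\end{equation}

\subsection{The orientable groups}
Let $\delta=\alpha$. The kernel of $\pi$ is $\fk_\alpha^*$. For $h\in T$, the determinant $\Det h$ is represented by $\mu(h)$. By~\eqref{eq:comm} we have $\mu(T\cap K^1)=B$, so $\pi(\tG)=\SL_n(\R_\alpha)$. This proves Theorem~\ref{thm:orientable}.\qed

\subsection{The non-orientable groups}
Let $\delta=\alpha\tau$. The equation $a^\delta=a$ says that $aa^\alpha=1$, and it forces $a\in\fk_{\alpha^2}$. So the kernel of $\pi$ is $\ker\Nm$.

Here $B=\{cc^\alpha\mid c\in\fk^*\}$. For $h\in T$ with $\mu(h)=a$, the determinant $\Det h$ is represented by $aa^{-\alpha}$. By~\eqref{eq:comm}, it is trivial if and only if, for some $c\in\fk^*$,
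\[
a^\alpha a^{-1}=c^{\alpha^2}c^{-1}=(cc^\alpha)^\alpha(cc^\alpha)^{-1},
\]
that is, if and only if $a\in\fk_\alpha^*B$. Finally, $cc^\alpha$ is fixed by $\alpha$ exactly when $c\in\fk_{\alpha^2}$. So~\eqref{eq:coker} becomes
\[
\SU_{2n}(\R_{\alpha^2})/\pi(\tG)\cong\fk_\alpha^*/(\fk_\alpha^*\cap B)=\coker\Nm .
\]
This proves Theorem~\ref{thm:non-orientable}.\qed

\medskip
The size of $\fk$ and the order of $\alpha$ play no part in the argument, and the norm enters only in this last calculation. The matrix model does depend on the diagram being a cycle, and we make no claim about the other diagrams treated in~\cite{BH3}.

\begin{thebibliography}{99}

\bibitem{AM} P.~Abramenko and B.~M\"uhlherr, Pr\'esentations de certaines $BN$-paires jumel\'ees comme sommes amalgam\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997), 701--706.

\bibitem{Al} D.~Allcock, Presentation of affine Kac-Moody groups over rings, \emph{Algebra Number Theory} 10 (2016); arXiv:1409.0176.

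\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BH1} R.~J.~Blok and C.~G.~Hoffman, A classification of Curtis-Tits amalgams, arXiv:0907.1388.

\bibitem{BH2} R.~J.~Blok and C.~G.~Hoffman, Curtis-Tits groups generalizing Kac-Moody groups of type $\tA_{n-1}$, \emph{J. Algebra} 399 (2014), 978--1012; arXiv:0911.0824.

\bibitem{BH3} R.~J.~Blok and C.~G.~Hoffman, Curtis-Tits groups of simply-laced type, \emph{J. Combin. Theory Ser. A} 146 (2017); arXiv:1511.06885.

\bibitem{De} V.~V.~Deodhar, On the root system of a Coxeter group, \emph{Comm. Algebra} 10 (1982), 611--630.

\bibitem{DM} A.~Devillers and B.~M\"uhlherr, On the simple connectedness of certain subsets of buildings, \emph{Forum Math.} 19 (2007), 955--970.

\bibitem{KP} V.~G.~Kac and D.~H.~Peterson, Spin and wedge representations of infinite-dimensional Lie algebras and groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} 78 (1981), 3308--3312.

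\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Ro} M.~Ronan, \emph{Lectures on buildings}, Perspectives in Mathematics 7, Academic Press, 1989.

\bibitem{So} C.~Soul\'e, Chevalley groups over polynomial rings, in \emph{Homological group theory (Durham, 1977)}, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979, 359--367.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Ti} J.~Tits, Ensembles ordonn\'es, immeubles et sommes amalgam\'ees, \emph{Bull. Soc. Math. Belg. S\'er. A} 38 (1986), 367--387.

\end{thebibliography}

\end{document}
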